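# Deflection angle and sharp shadow bounds for magnetic black holes in Einstein-nonlinear-Maxwell fields at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear electrodynamics changes both the geometry of a charged black hole and the light cones around it. We treat the two effects without expanding in the coupling. For the Reissner-Nordström black hole with higher-order magnetic correction, we obtain the weak deflection angle of both polarizations to all orders. We prove that the series of the refracted polarization converges down to the edge of its shadow for every mass, charge and coupling. We then find the exact infimum of the shadow radius $R$, at given mass $M$ and charge $p$, over a class of theories containing this model and every causal self-dual electrodynamics with a Maxwell limit. It implies $R\ge\frac{15\sqrt3}{8}M$, $p\le\sqrt{3/20}\,R$ and $p^2\le\frac34MR$, with optimal constants. The last two inequalities survive in any dark matter halo obeying the weak energy condition. If both shadows of Sgr A* lie in the $1\sigma$ window of the Event Horizon Telescope, then $p<1.83M$ throughout the class, and $p<0.81M$ in the original model for every coupling.

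## 1. Introduction

A black hole reveals itself through the light that it bends and the light that it captures. Distant rays are deflected by a small angle, which is commonly computed with the Gauss-Bonnet theorem [1] or the Keeton-Petters formalism [2]. Rays below a critical impact parameter fall in and leave a shadow. The Event Horizon Telescope (EHT) has made the size of this shadow a test of black hole models [3,4].

Magnetic charge affects both observables. Kumaran and Övgün [5] studied it for the black hole of Mazharimousavi and Halilsoy [6]. They expanded the metric in the nonlinear coupling $\beta$, computed the first terms of the deflection angle, and found $p\le0.8M$ at $1\sigma$ for $\beta=M^2$. Their rays are null geodesics of the spacetime. In nonlinear electrodynamics, however, each polarization follows its own optical metric [7,8].

This birefringence has since been examined model by model. De Paula et al. [9] constrained the Euler-Heisenberg black hole through its two shadows, and Fathi et al. [10] studied a causal model with finite self-energy. Weak deflection series are available to any order [11-13], and Amore and Arceo [14] gave a different, nonperturbative expansion. The weak series is useful near the shadow only if its domain of convergence is known.

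There are also results that hold for whole classes of theories. Causality constrains the horizons and the extremal mass-to-charge ratio [15,16]. Energy conditions bound the geodesic shadow by the mass and the horizon radius [17,18]. Guzmán [19] found sharp capture bounds on a fixed Reissner-Nordström-anti-de Sitter geometry. To our knowledge, no sharp relation between mass, charge and the birefringent shadow is known when the Lagrangian, and hence the geometry, is free to vary. We derive one here.

The paper is organized as follows. Section 2 introduces the black holes and their optical metrics. Section 3 gives the deflection angle and its convergence. Section 4 establishes the shadow bound, in vacuum and with dark matter. Section 5 applies it to the EHT data, and Section 6 concludes.

## 2. Brief review of magnetic black holes and their optical metrics

In geometrized units the action is $\frac1{16\pi}\int(\mathcal R+4\mathcal L)\sqrt{-g}\,\mathrm d^4x$. The Lagrangian depends on $\mathcal F=\frac12(\mathbf B^2-\mathbf E^2)$ and is even in $\mathcal G=\mathbf E\cdot\mathbf B$. For the radial field $B=p/r^2$ with $p>0$, we define

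$$\rho(B)=-\mathcal L(B^2/2,0),\qquad H=\frac{\mathrm d\rho}{\mathrm dB},\qquad \chi=\frac HB,$$

with $\rho(0)=0$. The static solution of mass $M=m(\infty)$ is

$$\mathrm ds^2=-f\,\mathrm dt^2+\frac{\mathrm dr^2}{f}+r^2\mathrm d\Omega^2,\qquad f=1-\frac{2m(r)}r,\qquad m'=r^2\rho .\tag{1}$$

It is a black hole if $f$ has a positive zero, and $r_+$ denotes the largest one.

A weak wave sees a uniaxial medium. Across $\mathbf B$, the permittivity and the inverse permeability both equal $\chi$. Along $\mathbf B$, they equal $\chi+B^2\mathcal L_{\mathcal{GG}}$ and $\mathrm dH/\mathrm dB$. The dispersion relations are therefore $\omega^2=k_\parallel^2+v_i^2k_\perp^2$, with [7,8]

$$v_1^2=\frac BH\frac{\mathrm dH}{\mathrm dB},\qquad v_2^2=\frac{\chi}{\chi+B^2\mathcal L_{\mathcal{GG}}}.\tag{2}$$

Polarization $i$ follows the metric (1) with $r^2\mathrm d\Omega^2$ replaced by $r^2\mathrm d\Omega^2/v_i^2$. A distant observer sees a shadow of radius $R_i$, where

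$$R_i^{-2}=\sup_{r>r_+}\frac{v_i^2f}{r^2}.\tag{3}$$

We impose two conditions, only for the field strengths that occur outside the horizon.

- **(C1)** $\chi(0)=1$ and $0<v_1\le1$. Thus $H$ increases with $B$, while $\chi$ does not increase.
- **(C2)** One of the polarizations satisfies $v\le\chi$ throughout. Its shadow radius is denoted by $R$.

**Self-dual theories.** Duality invariance requires $\mathbf E\cdot\mathbf B=\mathbf D\cdot\mathbf H$ [20]. For an infinitesimal $\mathbf E$ parallel to $\mathbf B$, this gives $\chi(\chi+B^2\mathcal L_{\mathcal{GG}})=1$, so $v_2=\chi$.

Russo and Townsend [21] showed that a self-dual theory with a weak-field limit is specified by one function. Writing $\psi$ for its derivative, the theory is causal if and only if $\psi\ge1$ and $\psi'\ge0$. On a magnetic background their formulas give

$$B=H\,\psi(H^2/2).\tag{4}$$

Hence every causal self-dual theory with a Maxwell limit satisfies (C1) and (C2). Born-Infeld theory is an example.

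**The higher-order magnetic correction.** The model of [5,6] depends on $\mathcal F$ alone. With $X=\sqrt{\beta/2}\,B$,

$$\rho=\frac2\beta\ln\cosh X,\qquad \chi=\frac{\tanh X}{X},\qquad v_1^2=\frac{2X}{\sinh2X},\qquad v_2=1.\tag{5}$$

Condition (C1) is immediate. Condition (C2) for $v_1$ is Lazarević's inequality $\sinh^3X\ge X^3\cosh X$ [22]. The exact metric is given by

$$f=1-\frac{2M}r+\frac{p^2}{r^2}h(X),\qquad m'=\frac{p^2}{2r^2}k(X),\tag{6}$$

$$k(X)=\frac{2\ln\cosh X}{X^2},\qquad h(X)=\int_0^1k(X\xi^2)\,\mathrm d\xi .$$

Expanding $h=1-X^2/30+\dots$ recovers the metric used in [5].

In every theory, the function $N=r-3m+rm'$ satisfies

$$\Big(\frac f{r^2}\Big)'=-\frac{2N}{r^4},\qquad N'=1-2pH,\qquad N(r_+)=-\tfrac12r_+^2f'(r_+)\le0.\tag{7}$$

By (C1), $N$ is convex. Also $m''=2(m'-pH)/r<0$, since $\rho<BH$.

## 3. Weak deflection angle to all orders

Let $u=1/r$ and $W=uv\sqrt f$. A ray with impact parameter $b$ turns at the first root $u_0$ of $W=1/b$, and is deflected by

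$$\hat\alpha=2\int_0^{u_0}\frac{v^2\,\mathrm du}{\sqrt{b^{-2}-W^2}}-\pi .\tag{8}$$

We take $W$ as the integration variable and apply Lagrange inversion, as is standard (compare [11,12]). Writing $v^2\,\mathrm du/\mathrm dW=\sum g_nW^n$, we obtain

$$\hat\alpha=\sum_{n\ge1}\frac{I_ng_n}{b^n},\qquad I_n=2\int_0^{\pi/2}\sin^n\vartheta\,\mathrm d\vartheta,\qquad g_n=[u^n]\;v^{1-n}f^{-(n+1)/2},\tag{9}$$

where $[u^n]$ extracts a Taylor coefficient. For the model (5),

$$\hat\alpha_2=\frac{4M}b+\frac{3\pi(5M^2-p^2)}{4b^2}+\frac{128M^3-48Mp^2}{3b^3}+\frac{105\pi(33M^4-18M^2p^2+p^4)}{64b^4}+\dots,$$

$$\hat\alpha_1-\hat\alpha_2=\frac{3\pi\beta p^2}{16b^4}+\frac{64\beta Mp^2}{15b^5}+\frac{175\pi\beta p^2(9M^2-p^2)}{192b^6}+\dots$$

The first line contains the known Reissner-Nordström terms. Its coefficients of $M^2$, $M^3$ and $Mp^2$ differ from the Gauss-Bonnet formula of [5], which was integrated along a straight ray.

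The coupling enters $\hat\alpha_2$ through the term $7\pi\beta p^4/(384b^6)$ found in [5]. It enters $\hat\alpha_1$ two orders earlier, by refraction, as in Born-Infeld theory [23].

### 3.1. Convergence up to the shadow edge

**Result 1.** *For every black hole of the model (5), including the extremal ones and those with $p>M$, the series (9) for polarization 1 converges to the exact angle when $b>R_1$. It diverges when $b<R_1$. With $\varepsilon=R_1/b<1$, the error after $n$ terms is at most $8I_{n+1}\varepsilon^{n+1}/(1-\varepsilon)$.*

Let $r_e=1/u_e$ be a radius at which $W$ attains its maximum $1/R_1$. The main task is to show that $|W|\ge1/R_1$ on the complex circle $|u|=u_e$. At $r_e$ we set

$$y=2X,\qquad z=\frac{p^2}{r_e^2},\qquad s=\frac{Mr_e}{p^2}-1,\qquad D=y\coth y-1,$$

and write $f_e$ and $v_e$ for the values of $f$ and $v_1$.

The partial fractions of $\tanh X$ have positive weights and poles at $X^2\le-\pi^2/4$. It follows that $k$ and $h$ are averages of $(1+\tau X^2)^{-1}$ over $0\le\tau\le4/\pi^2$. Their Taylor series show that the mean of $\tau$ is $1/6$ for $k$ and $1/30$ for $h$.

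**The photon sphere.** Since $h,k\le1$, the condition $W'=0$ gives

$$(1-D)f_e=\frac{m(r_e)}{r_e}-m'(r_e)\ge zs,\qquad N(r_e)=r_eDf_e>0.\tag{10}$$

Define $r_0$ by $m'(r_0)=1/2$, and set $r_0=0$ if $m'<1/2$ everywhere. The function $r-2m$ increases for $r>r_0$ and vanishes at $r_+\ge r_0$. Hence $m(r_0)\ge r_0/2$, and concavity of $m$ gives

$$m>rm'\qquad(r>r_0).\tag{11}$$

Equation (10) then yields $D<1$, so $y<1.92$.

We also need $r_e>2r_0$. Suppose $r_0>0$, and let $B_0=p/r_0^2$ and $\phi(w)=(2-w)^{-2}$. Then

$$\frac1{r_0}\int_{r_0}^{2r_0}pH\,\mathrm dr=p\int_0^1H(B_0\phi)\,\mathrm dw\ \ge\ p\int_0^1H(B_0w)\,\mathrm dw=m'(r_0)=\frac12 .$$

To justify the inequality, we bound the concave function $H$ by its tangent at $B_0\phi$. The difference $w-\phi$ has zero integral and changes sign once, from negative to positive, while the slope of the tangent decreases with $w$.

By (7), $N(2r_0)\le N(r_0)=\frac32\big(r_0-2m(r_0)\big)\le0$. Since $N$ is convex and $N(r_e)>0$, we have $r_e>2r_0$.

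**Two lower bounds on the mass.** Applying (11) at $r_e/2$ gives

$$M\ge\frac{r_e}2\,m'(r_e/2)+\int_{r_e/2}^\infty m'\,\mathrm dr,\tag{12}$$

that is, $1+s\ge k(2y)+h(2y)$. By Jensen's inequality,

$$s\ge A_1+A_2-1,\qquad A_1=\Big(1+\frac{2y^2}3\Big)^{-1},\qquad A_2=\Big(1+\frac{2y^2}{15}\Big)^{-1}.\tag{13}$$

For larger $y$ we compare (12) with the total field energy. We have $m'(\xi r_e)=4zy^{-2}\xi^2\ln\cosh(y/2\xi^2)$. Its integral over $\xi>0$ is $z\kappa\sqrt{2/y}$, where

$$\kappa=\frac23\int_0^\infty\frac{\mathrm dX}{\sqrt X\cosh^2X}=\frac{4\sqrt{2\pi}}3\,(1-2\sqrt2)\,\zeta(-\tfrac12)>1.27 .$$

Here we integrated by parts twice and used formula 3.527.3 of [24].

Because $X\tanh X-\ln\cosh X\le\ln2$, the derivative of $m'$ with respect to $\xi^2$ is at least $-4zy^{-2}\ln2$. Replacing $m'$ by $m'(r_e/2)$ on $\xi<1/2$ therefore lowers the integral by at most $z\ln2/(3y^2)$. Thus

$$s\ge\frac{1.796}{\sqrt y}-\frac{0.232}{y^2}-1.\tag{14}$$

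Using (13) for $y\le0.8$ and (14) otherwise, we find $s>0.23$.

**Estimate on the circle.** Put $u=u_ee^{i\theta}$, $c=\cos\theta$, $C=\cos2\theta$ and $S=\sin^22\theta$. Let $\eta=\tau y^2/4$, so that $\eta<3/8$. Then

$$\mathrm{Re}\,\frac{e^{2i\theta}}{1+\eta e^{4i\theta}}=\frac C{1+\eta}+\frac{4\eta SC}{(1+\eta)\Delta}\ \ge\ \frac C{1+\eta}-4\eta S,\qquad \Delta=(1-\eta)^2+4\eta C^2 .$$

The last step uses $\Delta\ge|C|$. For $\eta\le1/8$, the difference $\Delta-|C|$ decreases with $|C|$ and is nonnegative at $|C|=1$. For $1/8\le\eta\le3/8$, we have $\Delta\ge4\sqrt\eta(1-\eta)|C|\ge|C|$.

Averaging over $\tau$ in (6) gives

$$f_e-\mathrm{Re}f\le z\Big[2(1-c)(c-s)+\frac{Sy^2}{30}\Big]\le zS\Big[\Psi(s)+\frac{y^2}{30}\Big],\tag{15}$$

$$\Psi(s)=\max_{0<c\le1}\frac{(c-s)_+}{4c^{5/2}} .$$

Here we used $S=4c^2(1-c)(1+c)$ and, for $c>0$, $1+c\ge2\sqrt c$. The function $\Psi$ is nonincreasing. It equals $(1-s)/4$ for $3/5\le s\le1$, and it never exceeds $0.0465\,s^{-3/2}$.

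Refraction compensates for this loss. With $\eta_j=y^2/(j\pi)^2$, the product formula for $\sinh$ gives

$$\frac{v_e^2}{|v_1|^2}=\prod_{j\ge1}\Big[1-\frac{4\eta_jS}{(1+\eta_j)^2}\Big]^{1/2}\le e^{-\Gamma S}\le1-S(1-e^{-\Gamma}),\tag{16}$$

$$\Gamma=\sum_{j\ge1}\frac{2\eta_j}{(1+\eta_j)^2}=\frac12\Big(y\coth y-\frac{y^2}{\sinh^2y}\Big).$$

By (10), (15) and (16), we obtain $|v_1|^2\,\mathrm{Re}f\ge v_e^2f_e$ provided that

$$\Psi(s)+\frac{y^2}{30}\le sK,\qquad K=\frac{1-e^{-\Gamma}}{1-D}.\tag{17}$$

It suffices to check (17) with $s$ replaced by a lower bound. Since $D=\sum2\eta_j/(1+\eta_j)\ge\Gamma$, we have $K\ge\Gamma\ge y^2/3-2y^4/45$. Both $\Gamma$ and $D$ increase with $y$, and so does $K$.

For $y\le0.8$, we have $K\ge0.3y^2$, and the right side of (13) exceeds $0.62$. Condition (17) then follows from $A_1+2A_2\ge5/2$. This holds because the left side decreases with $y$ and exceeds $2.54$ at $y=0.8$.

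For $y\ge0.8$, the right side of (14) is decreasing. On each interval below we evaluate $K$ at the left end, and (14) and $y^2/30$ at the right end. All entries are rounded down.

| $y$ | $s\ge$ | $K\ge$ | $s^{3/2}(sK-y^2/30)\ge$ |
|---|---|---|---|
| 0.80–0.90 | 0.606 | 0.224 | 0.051 |
| 0.90–1.00 | 0.564 | 0.291 | 0.055 |
| 1.00–1.15 | 0.499 | 0.371 | 0.049 |
| 1.15–1.30 | 0.437 | 0.527 | 0.050 |
| 1.30–1.45 | 0.381 | 0.752 | 0.050 |
| 1.45–1.60 | 0.329 | 1.11 | 0.052 |
| 1.60–1.75 | 0.281 | 1.79 | 0.059 |
| 1.75–1.92 | 0.233 | 3.68 | 0.082 |

The last column always exceeds $0.0465$, so (17) holds.

**Inversion.** On the disc $|u|\le u_e$ we have $|X|<0.96$. Hence $f$ is holomorphic there, and $v_1$ is holomorphic and nonzero. Since $\mathrm{Re}f>0$ on the boundary, it is positive inside. Thus $W$ is holomorphic, has only a simple zero at the origin, and satisfies $|W|\ge1/R_1$ on the boundary.

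By Rouché's theorem, $W$ has a holomorphic inverse on $|W|<1/R_1$. This inverse maps $[0,1/R_1)$ into $[0,u_e)$. Termwise integration in (8) therefore gives (9) for all $b>R_1$.

As $b$ decreases to $R_1$, the integral (8) diverges because $W'(u_e)=0$. The series can thus have no larger radius of convergence.

Finally, $g_n=\frac1{2\pi i}\oint v_1^2W^{-n-1}\mathrm du$. On the circle $|v_1|^2\le y/\sin y<2.05$, while $v_e^2>0.57$. The identity $3f=1-2m'+2N/r$ gives $3f_e\ge1-z$. Together with $f_e\ge0.23z$, this gives $f_e>0.13$. Hence

$$|g_n|\le\frac{2.05}{v_e\sqrt{f_e}}\,R_1^n<8R_1^n .$$

Since $I_n$ decreases with $n$, the error bound follows.

## 4. Shadow of the black hole

We now allow the Lagrangian to vary.

**Result 2.** *Every black hole satisfying (C1) and (C2) has $R\ge R_{\min}(M,p)$, where*

$$R_{\min}=\begin{cases}\sqrt{\dfrac{2r_p^3}{r_p-M}},\quad r_p=\dfrac{3M+\sqrt{9M^2-8p^2}}2,&\quad p^2\le\frac98M^2,\\[3ex]\dfrac{16p^3}{3M\sqrt{16p^2-15M^2}},&\quad p^2\ge\frac98M^2.\end{cases}\tag{18}$$

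*For every $M$ and $p$, this is the exact infimum. It remains the infimum within the causal self-dual theories alone, and within the theories $\mathcal L(\mathcal F)$ of the class alone.*

The first branch is the Reissner-Nordström expression. For $p\le M$ the bound follows from an elementary comparison of metrics. For $p>M$ there is no Reissner-Nordström black hole to compare with, and (C2) is what controls the shadow.

Optimizing (18) over $p/M$ gives

$$R\ge\frac{15\sqrt3}8M,\qquad p\le\sqrt{\frac3{20}}\,R,\qquad p^2\le\frac34MR .\tag{19}$$

The constants are approached at $p^2=\frac{45}{32}M^2$, at $p^2=\frac{15}8M^2$, and as $p/M\to\infty$, respectively. In particular, $R$ is never below $5/8$ of the Schwarzschild value.

In a self-dual theory, duality rotations preserve the metric and the light cones. There $p$ may be read as the total charge of a dyon.

### 4.1. Derivation of the bound

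At a radius $r>r_+$ we define

$$z=\frac{p^2}{r^2},\qquad \lambda=pH=\chi z,\qquad U=\frac{p^2\chi^2f}{r^2}=\frac{\lambda^2f}z,\qquad \ell=\frac{9M^2}{16p^2}.$$

By (3) and (C2), $p^2/R^2\le\sup U$. We also introduce

$$f_{RN}=1-\tfrac83\sqrt{\ell z}+z,\qquad \Phi(z)=zf_{RN},\qquad z_0=\min(\ell,\tfrac12).$$

The derivative is $\Phi'=1-4\sqrt{\ell z}+2z$. For $\ell\le1/2$, $\Phi$ is increasing, and $\Phi(\ell)=\ell(1-5\ell/3)$. For $\ell>1/2$, the two critical points lie on either side of $z=1/2$, and the smaller one is $p^2/r_p^2$. In both cases

$$\Phi_*\equiv\max_{0\le z\le z_0}\Phi=\frac{p^2}{R_{\min}^2}.$$

We must therefore show that $U\le\Phi_*$.

The quantity $\lambda$ decreases outwards, so any region with $\lambda>1/2$ adjoins the horizon. In that region (7) gives $N\le0$. Both $f/r^2$ and $\chi$ are then nondecreasing in $r$, and so is $U$. It suffices to consider $\lambda\le1/2$.

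The value of $\lambda$ at one radius bounds the energy density at all other radii. Farther out, $\chi$ is at least its value at $r$. Farther in, $H$ is at least its value at $r$. Integrating $\mathrm d\rho=H\,\mathrm dB$ gives

$$m'(\xi r)\ge\lambda\,w(\xi),\qquad w(\xi)=\begin{cases}1-\xi^2/2,&\xi\le1,\\ 1/(2\xi^2),&\xi\ge1.\end{cases}\tag{20}$$

The horizon contributes $m(r_+)=r_+/2$. This is at least the integral of $\lambda w$ over the interior, since $\lambda w\le1/2$. Using $\int_0^1w=5/6$ and $\int_0^\infty w=4/3$, we obtain $m(r)\ge5\lambda r/6$ and $M\ge4\lambda r/3$. Equivalently,

$$f\le1-\tfrac53\lambda,\qquad \lambda^2\le\ell z .\tag{21}$$

Since $\lambda^2(1-5\lambda/3)\le4/75$, it follows that

$$U\le\frac4{75z}.\tag{22}$$

Moreover, $\chi\le1$ implies $\lambda\le z$ and $f\le f_{RN}$. If $z\le z_0$, then $U\le\Phi(z)\le\Phi_*$. For $z>z_0$ there are three cases.

**(i) $\ell\le3/10$.** Let $\Lambda=\lambda^2/z$, which is at most $\min(\lambda,\ell)$. By (21),

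$$U=\Lambda f\le\Lambda\big(1-\tfrac53\Lambda\big).\tag{23}$$

The right side increases up to $\Lambda=3/10$, so $U\le\Phi(\ell)$.

**(ii) $3/10<\ell\le1/2$.** For $\ell\le z\le25\ell/9$ we have $f_{RN}\le1-5\ell/3$, and hence $U\le\ell f\le\Phi(\ell)$. For larger $z$, (22) gives $U<12/(625\ell)$. This is below $\Phi(\ell)$, because $\ell^2(1-5\ell/3)\ge1/24$ in this range.

**(iii) $\ell>1/2$.** Now $r<\sqrt2\,p$. If $r\ge M$, then

$$U\le\frac{f_{RN}}{4z}=\frac{r^2-2Mr+p^2}{4p^2}\le\Phi(\tfrac12),$$

since the middle expression increases with $r$.

If $r<M$, the radius $M$ lies outside the horizon. Then $0<f(M)\le p^2/M^2-1$, which forces $p>M$ and $z>1$. By (22), $U<1/16<\Phi(1/4)$.

This proves the bound.

### 4.2. Sharpness

Fix $M$ and $p$, and let $r_*=p/\sqrt{z_0}$ and $B_*=p/r_*^2$. Consider the constitutive laws

$$H_n(B)=B\Big[1+(B/B_*)^{2n}\Big]^{-1/(2n)},\qquad n=1,2,\dots\tag{24}$$

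They have $v_1=\chi^n$, so they satisfy (C1) and (C2). Each law defines a theory $\mathcal L(\mathcal F)$. By (4), it also defines a causal self-dual theory, with

$$\psi(x)=\big[1-(2x/B_*^2)^n\big]^{-1/(2n)}.$$

As $n\to\infty$, $H_n$ tends to $\min(B,B_*)$ from below. Consequently $m'<z_0w(r/r_*)\le1/2$, and the total field energy is less than $4z_0r_*/3\le M$. Thus $r-2m$ increases from a negative value, and the solution is a black hole for every $n$.

At each $r>r_*$, both speeds tend to $1$ and $f$ tends to $f_{RN}$. Evaluating (3) at these radii gives $\liminf p^2/R_i^2\ge\Phi_*$. Together with the bound, this shows that $R\to R_{\min}$. In the self-dual family, both shadows tend to $R_{\min}$.

The extremal configuration is thus a Maxwell field outside $r_*$ with a saturated intensity $H$ inside.

### 4.3. Shadow in a dark matter medium

Let us add static, spherical, neutral and transparent matter obeying the weak energy condition. The mass $M$ now includes this matter, and $g_{tt}=-e^{2\delta}f$.

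Einstein's equations give $m'\ge r^2\rho$ and $\delta'\ge0$. With $\delta(\infty)=0$, we have $\delta\le0$. Hence $p^2/R^2\le\sup U$ still holds, as does (20). Where $\lambda\le1/2$, (21) and (23) are unchanged.

Where $\lambda>1/2$, we use

$$\frac{m(r)}r\ge\int_0^1\min(\lambda w,\tfrac12)\,\mathrm d\xi,\qquad \frac Mr\ge\frac12\int_0^\infty w\,\mathrm d\xi=\frac23 .$$

The first integral is concave in $\lambda$. It equals $5/12$ at $\lambda=1/2$ and $1/2$ for $\lambda\ge1$. Thus $\lambda<1$ and $f\le(1-\lambda)/3$. The second inequality gives $z\ge1/(4\ell)$. It follows that

$$U\le\lambda f\le\frac1{12},\qquad U\le\frac{4\ell}3\lambda^2(1-\lambda)\le\frac{16\ell}{81}.$$

In both regions, $U\le\Lambda_*(1-5\Lambda_*/3)$ with $\Lambda_*=\min(\ell,3/10)$.

Therefore (18) remains valid for $p^2\ge15M^2/8$, and $p\le\sqrt{3/20}\,R$ holds for all $p$. These two statements imply $p^2\le\frac34MR$. No information about the halo profile is needed.

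## 5. Constraints from the Event Horizon Telescope

For Sgr A*, the shadow radius lies between $R_-=4.55M$ and $R_+=5.22M$ at $1\sigma$. At $2\sigma$ the limits are $4.21M$ and $5.56M$ [4]. We neglect spin, as in [5], and assume that the shadow of each polarization lies in this window.

The function $R_{\min}$ increases with $p$ for $p^2>45M^2/32$. Result 2 therefore gives

$$p<1.83M\quad(1\sigma),\qquad p<1.90M\quad(2\sigma),\tag{25}$$

for every theory in the class, with or without a halo.

These limits are essentially optimal. At $p=1.82M$ and $p=1.89M$, (18) gives $R_{\min}\approx5.216M$ and $5.546M$. For large $n$, the causal self-dual theories (24) then place both shadows inside the respective windows.

For the model (5), the geodesic shadow $R_2$ used in [5] gives no limit on $p$ once $\beta$ is free. The total field energy is $\mathcal E=\kappa p^{3/2}(2/\beta)^{1/4}$, and $M-\mathcal E\le m\le M$. When $\mathcal E<M$, this yields

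$$3\sqrt3\,(M-\mathcal E)\le R_2\le3\sqrt3\,M .$$

Every value of $p/M$ therefore fits the window at sufficiently large $\beta$. The second polarization removes this degeneracy.

**Result 3.** *Consider a theory $\mathcal L(\mathcal F)$ satisfying (C1) and $v_1\le\chi$. Suppose that $\chi=1-\gamma B^2/2+o(B^2)$ and $\chi\ge1-\gamma B^2/2$. Let $Q(r,R)=r^4/R^2-r^2+2Mr$. If $R_1\le R_+$ and $R_2\ge R_-$, then*

$$\gamma p^2\le R_+^2\Big[p^2-\inf_{r>0}Q(r,R_+)\Big],\tag{26}$$

$$p^2\Big(1-\frac{\gamma p^2}{20r^4}\Big)\le Q(r,R_-)\qquad\text{for all }r>2M.\tag{27}$$

By (2), the condition $v_1\le\chi$ says that $H^{-2}-B^{-2}$ is nondecreasing. Its limit at $B=0$ is $\gamma$, so $v_1^{-2}\ge\chi^{-2}\ge1+\gamma B^2$. At the photon sphere of polarization 1 we then have

$$\frac{1+\gamma p^2/r^4}{R_+^2}\le\frac f{r^2}\le\frac{f_{RN}}{r^2},$$

which gives (26).

Integrating the lower bound on $\chi$ gives $f\ge f_{RN}-\gamma p^4/(20r^6)$. Every radius $r>2M$ lies outside the horizon, where $f/r^2\le R_-^{-2}$. This gives (27).

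The model (5) qualifies with $\gamma=\beta/3$, since $\tanh X\ge X-X^3/3$. Set $M=1$. The infimum in (26), which is found from a cubic equation, exceeds $-0.028$ at $1\sigma$ and $-0.455$ at $2\sigma$. Inserting (26) into (27) at $r=2.5$ and $r=2.3$, respectively, we find

$$p^2\big[1-0.0349\,(p^2+0.028)\big]\le0.6369,$$

$$p^2\big[1-0.0553\,(p^2+0.455)\big]\le0.8889 .$$

The left sides are concave in $p^2$. The first inequality fails at $p^2=0.653$, the second fails at $p^2=0.966$, and both fail at $p^2=3.61$. They therefore fail throughout the intervening ranges, and larger charges are excluded by (25).

Using (26) once more, we obtain for every $\beta>0$

$$p<0.81M,\quad\beta p^2<56M^4\quad(1\sigma),$$

$$p<0.99M,\quad\beta p^2<132M^4\quad(2\sigma).$$

The charge limits hold for every theory covered by Result 3. We do not claim that they are optimal, but little room remains, since the Maxwell limit already admits $p\approx0.798M$ and $0.939M$ in these windows.

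## 6. Conclusion

We have studied the deflection angle and the shadow of magnetic black holes with the exact metric and both optical metrics. For the Reissner-Nordström black hole with higher-order magnetic correction, the weak deflection series of the refracted polarization describes every scattered ray. Its error bound is uniform in the mass, charge and coupling.

We then determined the exact minimal shadow radius at given mass and charge over a class that includes all causal self-dual theories with a Maxwell limit. The resulting EHT limit, $p<1.83M$ at $1\sigma$, requires no choice of Lagrangian within the class and no model of the halo. For the original model, the geodesic shadow alone does not bound the charge when the coupling is free. The two shadows together give $p<0.81M$ and also bound $\beta p^2$.

The analysis assumes static spherical symmetry and geometric optics on a fixed background. Rotation, plasma, and the radius of convergence for polarization 2 are left for future work.
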